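# Correlation matrices with a given marginal: a dichotomy, and the optimality of the Gaussian copula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a distribution $F$ with finite variance. Which matrices are correlation matrices of random vectors with all marginals $F$? If $F$ is a Gaussian scale mixture, every correlation matrix is. We prove that for every other $F$ the question is NP-hard, even up to a constant error in each entry. We also find the exact approximation threshold, which is the squared Wasserstein distance from $F$ to the Gaussian scale mixtures.

For Spearman's rho, we show that the classical error bounds of the Gaussian copula, $(\pi-3)/\pi$ (relative) and $0.0181$ (absolute), are optimal among all copulas. Unless NP = RP, no efficient sampler improves the relative bound, even when the target is promised to be exactly attainable. We also obtain constant-gap hardness for Kendall's tau matrices, tail-dependence matrices, invariant correlation matrices and the $\ell_1$-distortion of finite metric spaces.

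## 1. Introduction

Throughout, $F$ is a law on $\mathbb R$ with mean 0 and variance 1. Let $\mathcal P_d$ be the set of $d\times d$ positive semidefinite matrices with unit diagonal, and let
$$\mathcal S_d(F)=\{\mathbb E[XX^\top]:X_1,\dots,X_d\sim F\}\subseteq\mathcal P_d .$$
The *compatibility problem* is to describe $\mathcal S_d(F)$; see [EMS, Joe, HK, HM]. Three sets play a special role.

* For uniform $F$, the set $\mathcal S_d(F)$ consists of the Spearman rank correlation matrices.
* For $F$ uniform on $\{\pm1\}$, it is the cut polytope $\mathrm{Cut}_d=\operatorname{conv}\{ss^\top:s\in\{\pm1\}^d\}$. This is also the set of Kendall's tau matrices [MNS] and of Blomqvist's beta matrices [HK]. Multiplying $s$ by one independent $F$-variable shows that $\mathrm{Cut}_d\subseteq\mathcal S_d(F)$ for every symmetric $F$.
* Koike, Lin and Wang [KLW, Theorem 4] studied the set $\Theta_d$ of correlation matrices that are invariant under common marginal transforms. They showed that it is the convex hull of the 0–1 matrices of equivalence relations on $\{1,\dots,d\}$. Giving independent $F$-values to the classes shows that $\Theta_d\subseteq\mathcal S_d(F)$ for every $F$.

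### 1.1 Previous results

Joe [Joe] asked when $\mathcal S_d(F)=\mathcal P_d$ and related the question to marginals of spherical laws. Equality holds for all $d$ when $F$ is a *Gaussian scale mixture*, that is, the law of $\sigma G$ with $G\sim N(0,1)$ independent of $\sigma\ge0$.

For Spearman's rho, the question was posed by Embrechts, McNeil and Straumann [EMS]. Equality holds for $d\le9$ (Devroye and Letac [DL]). It fails for $d\ge12$ (Wang, Wang and Wang [WWW]), and in fact for $d\ge10$ (Wang and Zhang [WZ]). Phillips [Ph] treated $d=11$ independently and found the threshold for the arcsine law.

These counterexamples do not say how far apart the two sets are, or whether Spearman matrices can be recognized or realized efficiently. The realization question is raised in [WWW, Section 4]. In practice one uses the Gaussian copula with parameter $R$. Its Spearman matrix has entries $\kappa(R_{ij})$, where
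$$\kappa(t)=\tfrac6\pi\arcsin\tfrac t2 .$$
The relative error is at most $(\pi-3)/\pi$ and the absolute error is at most $0.0181$ [EMS].

Exact membership is known to be NP-hard for the cut polytope [Pi, AD] and for tail-dependence matrices [JNS]. For *maximizing* a positive semidefinite form over the cut polytope, the approximation threshold is $2/\pi$ [Ne, BRS]. The standard passage from optimization to membership, through the ellipsoid method, does not preserve a constant gap.

### 1.2 New results

Write $\|S\|_{\max}=\max_{ij}|S_{ij}|$. Saying that it is NP-hard to distinguish A from B means that a polynomial-time map sends satisfiable formulas to inputs of type A and unsatisfiable formulas to inputs of type B. The law $F$ is fixed. The input is a fully specified rational matrix $R\in\mathcal P_d$, and $d$ is part of the input.

**Theorem 1 (dichotomy).** If $F$ is a Gaussian scale mixture, then $\mathcal S_d(F)=\mathcal P_d$ for all $d$. For every other $F$, the two sets differ for all large $d$, and there is $c>0$ such that it is NP-hard to distinguish
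$$R\in\Theta_d\qquad\text{from}\qquad \|R-S\|_{\max}>c\ \text{ for all }S\in\mathcal S_d(F).$$

So it is hard to tell a matrix that is attainable with every marginal from one that is far from attainable with $F$. In particular, unless NP = coNP, no system of short, efficiently checkable certificates can detect all incompatible matrices.

To state the sharp version, define
$$\delta=\delta(F)=\inf\mathbb E(X-\sigma G)^2,\qquad\gamma=1-\delta .\tag{1}$$
The infimum is over all triples in which $X\sim F$, $\sigma\ge0$ is square integrable, and $G\sim N(0,1)$ is independent of $\sigma$. Thus $\delta\in[0,1]$ is the squared $W_2$-distance from $F$ to the Gaussian scale mixtures.

**Theorem 2 (exact threshold).**

**(a)** For every $R\in\mathcal P_d$, an explicit transform of an $N(0,R)$ vector gives $S\in\mathcal S_d(F)$ with $S\succeq\gamma R$. If $F$ is symmetric, then also $|S_{ij}-R_{ij}|\le\delta|R_{ij}|$ for all $i,j$.

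**(b)** For every $\varepsilon>0$, it is NP-hard to distinguish $R\in\Theta_d$ from the case that no $S\in\mathcal S_d(F)$ satisfies $S\succeq(\gamma+\varepsilon)R$.

**(c)** Let $F$ be symmetric and $0\le\theta<\delta$. There is $c>0$ such that it is NP-hard to distinguish $R\in\mathrm{Cut}_d$ from the case that no $S\in\mathcal S_d(F)$ satisfies
$$|S_{ij}-R_{ij}|\le\theta|R_{ij}|+c\quad\text{for all }i,j.\tag{2}$$

In particular, correlation matrices of the second type in (b) and (c) exist. The constants in (a) are therefore optimal without any complexity assumption.

**Theorem 3 (optimality of the Gaussian copula).** Let $F$ be uniform.

**(a)** We have $\delta=(\pi-3)/\pi$. Hence no choice of copulas matches all correlation matrices with a smaller relative error in Spearman's rho.

**(b)** The absolute error is also optimal:
$$\sup_d\ \sup_{R\in\mathcal P_d}\ \inf_{S\in\mathcal S_d(F)}\|R-S\|_{\max}=\max_{0\le t\le1}\,(t-\kappa(t))=0.01808\ldots$$

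**(c)** Let $0\le\theta<(\pi-3)/\pi$. Unless NP = RP, no randomized polynomial-time algorithm can take an arbitrary rational Spearman matrix $R$ and sample, to any fixed precision, from a copula whose Spearman matrix is within entrywise relative error $\theta$ of $R$.

**Corollary 4.** There is an absolute constant $c>0$ for which the following hold.

**(a)** For each of the sets of Spearman's rho, Kendall's tau, Blomqvist's beta, tail-dependence and invariant correlation matrices, it is NP-hard to distinguish members from matrices at $\|\cdot\|_{\max}$-distance at least $c$ from the set.

**(b)** It is NP-hard to distinguish finite metric spaces that embed isometrically in $\ell_1$ from those that do not embed with distortion $1+c$.

I know of no earlier result that excludes a polynomial-time approximation scheme for $\ell_1$-distortion. All these statements concern unbounded dimension, and the constants $c$ obtained are very small. The sharp *computational* threshold for absolute error is not determined here.

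### 1.3 Method and credits

The main difficulty is that a reduction must write down every entry of an exactly attainable matrix without knowing a satisfying assignment. We do this by making a PCP "zero-knowledge for pairs" (Section 4). The masking comes from cryptography [Ki, DFKNS]. Broadbent and Grilo [BG] used local simulation for the quantum marginal problem, with an inverse-polynomial gap.

We combine this with Khot's smooth repetition [Kh] and with a central-limit test in the style of [GRSW, BRS]. Those papers impose exact linear constraints, which an approximating matrix need not obey. Section 5 replaces the constraints by a contraction that can be controlled entry by entry.

The lower bounds in Section 3 use the sphere examples of Grothendieck and of Feige and Schechtman [FS]. The upper bound extends Nesterov's argument [Ne]. The deep external inputs are the PCP theorem, the parallel repetition theorem and, for Theorem 3(b), Borell's inequality.

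## 2. The constant $\delta(F)$

The infimum in (1) is attained. Along a minimizing sequence $\|\sigma\|_2=\|\sigma G\|_2$ is bounded, so the joint laws are tight. A weak limit preserves the marginals and the independence, and Fatou's lemma applies. Hence $\delta=0$ exactly when $F$ is a Gaussian scale mixture. In that case $\sigma Z$, with $Z\sim N(0,R)$ independent of $\sigma$, attains $R$.

**Proof of Theorem 2(a).** Take an optimal triple. By disintegration we may write $X=f(\xi,G)$, where $\xi$ is independent of $G$ and consists of $\sigma$ and an auxiliary uniform variable. Let $Z\sim N(0,R)$ be independent of $\xi$, and put $X_i=f(\xi,Z_i)\sim F$.

Expanding $f(\xi,\cdot)$ in orthonormal Hermite polynomials gives
$$S_{ij}=\mathbb E X_iX_j=\sum_{k\ge0}a_kR_{ij}^k,\qquad a_k\ge0,\quad\sum_ka_k=1 .$$
With $b=\mathbb E[XG\mid\xi]$, we have $a_1=\mathbb Eb^2\ge\mathbb E(2\sigma b-\sigma^2)=\gamma$. Entrywise powers of $R$ are positive semidefinite, so $S\succeq\gamma R$.

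If $F$ is symmetric, first replace $(X,G)$ by $(s|X|,s|G|)$ with an independent fair sign $s$. This does not increase the cost in (1), and it lets us take $f$ odd in $G$. Then $a_k=0$ for even $k$, so $S_{ij}$ lies between $\gamma R_{ij}$ and $R_{ij}$. ∎

**Proof of the formula in Theorem 3(a).** Let $\Phi$ be the standard normal distribution function and put $T(y)=\sqrt3(2\Phi(y)-1)$. Then $T(G)\sim F$, and $b:=\mathbb E[GT(G)]=\mathbb ET'(G)=\sqrt{3/\pi}$.

The function $\phi(y)=\int_0^yT$ is even and convex; let $\phi^*$ be its Legendre transform. Since $T(y)/y$ decreases on $(0,\infty)$, the map $s\mapsto\phi(\sqrt s)$ is concave. If $\mathbb E\sigma^2=1$, the inequalities of Young and Jensen give
$$\mathbb E[X\sigma G]\le\mathbb E\phi(\sigma G)+\mathbb E\phi^*(X)\le\mathbb E\phi(G)+\mathbb E\phi^*(T(G))=b .$$
By scaling, every admissible triple satisfies $\mathbb E(X-\sigma G)^2\ge1-2b\|\sigma\|_2+\|\sigma\|_2^2\ge1-b^2$. Equality holds for $X=T(G)$ and $\sigma=b$. ∎

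For this triple, the construction in Theorem 2(a) is the Gaussian copula. The same proof with $T=\operatorname{sign}$ gives $\gamma=2/\pi$ for Kendall's tau and Blomqvist's beta.

The constant $\gamma$ enters our lower bounds through the following lemma.

**Lemma 5.** Let $X\sim F$, $\Lambda\in L^2$ and a random element $\omega$ be defined on one probability space. Suppose that the conditional law of $\Lambda$ given $\omega$ is within $W_2$-distance $e(\omega)$ of $N(0,\sigma(\omega)^2)$, where $\sigma,e\ge0$ are square integrable. Then
$$2\,\mathbb E[X\Lambda]-\mathbb E\Lambda^2\le\gamma+2\|e\|_2 .$$

*Proof.* The conditional quantile coupling, using an auxiliary uniform variable, gives $G\sim N(0,1)$ independent of $\omega$ with $\|\Lambda-\sigma G\|_2\le\|e\|_2$. By (1), $\|X-\Lambda\|_2\ge\sqrt\delta-\|e\|_2$. Since $\delta\le1$, this gives $\mathbb E(X-\Lambda)^2\ge\delta-2\|e\|_2$. Expand the square. ∎

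## 3. Unconditional lower bounds

Write $\langle R,S\rangle=\sum_{ij}R_{ij}S_{ij}$.

**Lemma 6.** For every $\varepsilon>0$ there are $d$ and a rational $R\in\mathcal P_d$ such that $\langle R,S\rangle\le(\gamma+\varepsilon)\langle R,R\rangle$ for all $S\in\mathcal S_d(F)$.

*Proof.* Fix $\eta\in(0,1)$. For large $n$, a coordinate of a uniform point on the sphere of radius $\sqrt n$ in $\mathbb R^n$ is within $\eta/2$ of $N(0,1)$ in $W_2$. Choose rational unit vectors $u_1,\dots,u_d\in\mathbb R^n$ whose empirical law is within $\eta/(2\sqrt n)$ of the uniform law on the unit sphere in $W_2$. Let $R$ be their Gram matrix, and let $I$ be a uniform index. For every $z$, the law of $\sqrt n\langle z,u_I\rangle$ is within $\eta|z|$ of $N(0,|z|^2)$.

Let $X$ attain $S$, independently of $I$. Put
$$Y=\frac{\sqrt n}{d}\sum_iX_iu_i,\qquad\Lambda=\sqrt n\langle Y,u_I\rangle,\qquad s=\mathbb E|Y|^2=\frac n{d^2}\langle R,S\rangle .$$
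Then $\mathbb E[X_I\Lambda]=s$ and $\mathbb E\Lambda^2\le(1+\eta)^2s$. By Cauchy–Schwarz, $s\le4$.

Lemma 5, applied to $X_I$ with conditioning on the vector $X$, gives $2s-(1+\eta)^2s\le\gamma+2\eta\sqrt s$. Hence $s\le\gamma+16\eta$. Finally, $\langle R,R\rangle\ge d^2/n$, because $R$ has trace $d$ and rank at most $n$. ∎

If $S\succeq aR$, then $\langle R,S\rangle\ge a\langle R,R\rangle$. If (2) holds, then $\langle R,S\rangle\ge(1-\theta)\langle R,R\rangle-cd^2$. So Lemma 6 supplies a fixed input of the second type for Theorem 2(b). For small $c$, it does the same for Theorem 2(c) and, taking $\theta=0$, for Theorem 1. We call these inputs *default instances*. Padding with an identity block shows that $\mathcal S_d(F)\neq\mathcal P_d$ for all large $d$ when $\delta>0$. This also completes the proof of Theorem 3(a).

**Proof of Theorem 3(b).** The Gaussian copula gives the upper bound. For the lower bound, fix $t\in(0,1)$. Let $(Z,Z')$ be jointly Gaussian standard vectors in $\mathbb R^n$ with cross-covariance $tI$, and let $(G,G')$ be such a pair in dimension one. Recall that $\kappa(t)=\mathbb E\,T(G)T(G')$.

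Borell's inequality [Bo] states the following. If $f$ is bounded and measurable, and $h$ is nondecreasing with $h(G)$ distributed as $f(Z)$, then $\mathbb Ef(Z)f(Z')\le\mathbb Eh(G)h(G')$.

Let $R$ be the Gram matrix of a finite $\eta$-net of the unit sphere in $\mathbb R^n$. Let $i(z)$ be the index of a net point nearest to $z/|z|$. Let $X$ attain $S\in\mathcal S_d(F)$, independently of the Gaussians, and define the random odd function
$$f(z)=\tfrac12\big(X_{i(z)}-X_{i(-z)}\big).$$
Expanding the product gives
$$\mathbb Ef(Z)f(Z')\ge\mathbb E\frac{\langle Z,Z'\rangle}{|Z||Z'|}-2\eta-\|R-S\|_{\max}.$$
The first term on the right tends to $t$ as $n\to\infty$. It therefore suffices to prove that $\mathbb Ef(Z)f(Z')\le\kappa(t)$.

For each value of $X$, let $h$ be the nondecreasing rearrangement of $f$ as above. It is odd almost everywhere. The map $y\mapsto(y^2-a)_+$ is even and convex, so, averaging also over $X$,
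$$\mathbb E(h(G)^2-a)_+=\mathbb E(f(Z)^2-a)_+\le\mathbb E(T(G)^2-a)_+\qquad(a\ge0).\tag{3}$$

Let $p$ be the density of $(G,G')$. For $y,y'>0$, the kernel $p(y,y')-p(y,-y')$ is symmetric and nonnegative. Integrate the inequality
$$2h(y)h(y')\le h(y)^2\frac{T(y')}{T(y)}+h(y')^2\frac{T(y)}{T(y')}$$
against this kernel. We obtain $\mathbb Eh(G)h(G')\le\mathbb E[h(G)^2w(|G|)]$, where
$$w(y)=\frac{\mathbb E[T(G')\mid G=y]}{T(y)}=\frac{T(ry)}{T(y)},\qquad r=\frac t{\sqrt{2-t^2}}<1 .$$
The numerator and denominator vanish at 0, and the ratio of their derivatives, $re^{(1-r^2)y^2/2}$, is increasing. Hence $w$ is increasing, and it is a nonnegative mixture of indicators of half-lines $(y,\infty)$ with $y\ge0$.

For each such $y$, apply (3) with $a=T(y)^2$:
$$\mathbb E[h(G)^2;|G|>y]\le a\,\mathbb P(|G|>y)+\mathbb E(h(G)^2-a)_+\le\mathbb E[T(G)^2;|G|>y].$$
Therefore $\mathbb Eh(G)h(G')\le\mathbb E[T(G)^2w(|G|)]=\kappa(t)$. Borell's inequality, applied for each value of $X$, finishes the proof. ∎

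## 4. A hard labelling problem with known pair marginals

A *projection game* consists of disjoint finite sets $U,V$, a distribution on edges $(u,v)\in U\times V$ covering all vertices, label sets $A_w$ for $w\in U\cup V$, and maps $\pi_{uv}:A_v\to A_u$. A labelling $\ell$ *satisfies* the edge $(u,v)$ if $\pi_{uv}(\ell(v))=\ell(u)$. We write $\mathbb E_u$, $\mathbb E_{u|v}$ and so on for marginal and conditional averages under the edge distribution.

**Proposition 7.** For every $\zeta>0$ there is $D$ such that, for every integer $N\ge1$, the following holds. From a Boolean formula one can compute in polynomial time a projection game with label sets of size at most $n_0=n_0(\zeta,N)$, together with rational matrices $P_{ww'}\in\mathbb Q^{A_w\times A_{w'}}$ for all $w,w'\in U\cup V$, such that:

1. Every fibre of every $\pi_{uv}$ has size at most $D$. For distinct $a,b\in A_v$, we have $\mathbb P_{u|v}(\pi_{uv}a=\pi_{uv}b)\le1/N$.
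2. If the formula is unsatisfiable, every labelling satisfies a random edge with probability at most $\zeta$.
3. If the formula is satisfiable, there is a random labelling $\ell$ that satisfies all edges, with $\ell(v)$ uniform on $A_v$ for each $v\in V$, and with
$$\mathbb P(\ell(w)=a,\ \ell(w')=b)=P_{ww'}(a,b)\quad\text{for all }w,w',a,b.$$

*Proof.* By the PCP theorem [AS, ALMSS], we may assume that the formula is a 3-CNF with three distinct variables in each clause, and that if it is unsatisfiable, every assignment violates at least a fraction $\eta_0$ of the clauses. Here $\eta_0>0$ is an absolute constant.

*Step 1: masking.* Work over $\mathbb F_2$. Replace each variable $z_i$ by the sum $s_{i1}+s_{i2}+s_{i3}$ of three new variables, its *shares*. The indicator that a clause $C$ is violated is a product of three factors of the form $z_i$ or $1+z_i$. Group any constant 1 with the first share and expand the product as
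$$\sum_{k\in\mathbb Z/27}m_{C,k}(s).$$
Each term depends on one share of each of the three variables. Introduce variables $r_{C,k}$ and $y_{C,k}$, and the 28 constraints
$$\mathsf A_{C,k}:\ \ y_{C,k}=m_{C,k}(s)+r_{C,k}+r_{C,k+1},\qquad\qquad\mathsf B_C:\ \ \sum_ky_{C,k}=0 .$$
If all 28 hold, summing them shows that the assignment $z_i=s_{i1}+s_{i2}+s_{i3}$ satisfies $C$. So for an unsatisfiable formula, every assignment of the new variables violates at least a fraction $\eta_0/28$ of the constraints.

*Step 2: pair marginals.* Suppose that $z$ satisfies the formula. Choose the shares uniformly subject to having sums $z_i$. Choose the $r_{C,k}$ independently and uniformly, and define $y_{C,k}$ by $\mathsf A_{C,k}$. Then all constraints hold. Call this the *masked assignment*.

Fix the shares, a clause $C$ and an index $k$. The map $r_C\mapsto(y_C,r_{C,k})$ is a bijection from $\mathbb F_2^{27}$ onto $\{y:\sum_jy_j=0\}\times\mathbb F_2$. Hence the vectors $y_C$ are uniform on this hyperplane, independent of each other and of the shares. Moreover, any single $r_{C,k}$ is uniform and independent of the shares and all the $y$'s together.

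This determines the joint law of the variables in any two constraints, equal or not.

* *Two $\mathsf A$-constraints.* They involve at most two shares of each $z_i$. So the distinct shares and $r$'s involved are independent fair bits, and they determine the $y$'s involved.
* *Two $\mathsf B$-constraints.* The law of the vectors $y_C$ was just described.
* *$\mathsf A_{C,k}$ and $\mathsf B_{C'}$.* The three shares and $r_{C,k}$ are independent fair bits, independent of $(y_C,y_{C'})$. Together with $y_{C,k}$ they determine $r_{C,k+1}$.

None of these descriptions refers to $z$, so the laws can be computed from the formula alone. They also show that the variables of a single constraint are uniform on its satisfying assignments.

*Step 3: repetition.* In the *base game*, one player receives a uniformly random constraint and answers with an assignment satisfying it. The other receives a uniformly random variable of that constraint and answers with a bit. They win if their answers agree on that variable. For an unsatisfiable formula, the value of this game is at most $1-\eta_0/(28\cdot27)$.

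Raz's theorem [Ra] states that if a game has value at most $1-\eta$ and answer sets of size at most $s$, then its $m$-fold parallel repetition has value at most $\rho^m$, where $\rho=\rho(\eta,s)<1$. Choose $m=m(\zeta)$ so that the repeated base game has value at most $\zeta$.

Let $V$ be the set of $m\times N$ arrays of constraints. To sample an edge, choose $v\in V$ uniformly. In each row independently, choose a uniform cell and replace its constraint by a uniform variable of that constraint. The resulting array is $u$. A label of an array gives a satisfying assignment for each constraint cell and a bit for each variable cell, with no consistency required between cells. The map $\pi_{uv}$ is restriction.

Fibres have size at most $D=2^{27m}$. Two distinct labels of $v$ differ in some cell, and they can have the same image only if that cell is chosen. This proves property 1. Conditionally on the chosen cells and on the contents of the other cells, a labelling gives a strategy for the $m$-fold repeated base game. This proves property 2.

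For property 3, take one independent masked assignment for each of the $mN$ cell positions, and use it to label that position in every array. The joint law of two labels is then a product, over positions, of laws from Step 2 or their marginals. Define $P_{ww'}$ by this product formula, whether or not the input is satisfiable. ∎

## 5. A contraction attached to the game

Fix a game from Proposition 7. Put $\beta=\sqrt{D/N}$ and assume $\beta\le1$. Let $\Pi_{uv}$ be the $A_u\times A_v$ matrix with entries $\mathbf 1\{\pi_{uv}a=c\}$.

For a real Hilbert space $H$ and $g\in H^{A_w}$, let $\|g\|_1$, $\|g\|$ and $\|g\|_\infty$ be the $\ell_1$, $\ell_2$ and $\ell_\infty$ norms of $(\|g(a)\|_H)_a$. Real matrices act on such vectors in the usual way.

The matrix $\Pi_{uv}$ may expand norms by a factor $\sqrt D$, which would destroy the sharp constant. We correct this by a spectral truncation. Put
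$$M_v=\mathbb E_{u|v}\Pi_{uv}^\top\Pi_{uv},\qquad Q_v=\chi(M_v),\qquad L_{uv}=\Pi_{uv}Q_v,$$
where $\chi(x)=1$ for $x\le1$ and $\chi(x)=x^{-1/2}$ for $x\ge1$. These matrices are used only in the analysis.

**Lemma 8.** For all $v\in V$, all $g\in H^{A_v}$ and all standard basis vectors $e_a\in\mathbb R^{A_v}$:

(a) $\mathbb E_{u|v}\|L_{uv}g\|^2\le\|g\|^2$.

(b) $\mathbb E_{u|v}\|(\Pi_{uv}-L_{uv})e_a\|^2\le\beta^2$.

(c) $\mathbb E_{u|v}\|L_{uv}g\|_\infty\le\|g\|_\infty+(\beta+DN^{-1/4})\|g\|$.

*Proof.* We drop subscripts. Part (a) is the inequality $QMQ\preceq I$.

The matrix $M$ has unit diagonal, off-diagonal entries in $[0,1/N]$, and row sums at most $D$. Hence $\|(M-I)e_a\|\le\beta$. For $x\ge0$, both $x(1-\chi(x))^2$ and $(1-\chi(x))^2$ are at most $(x-1)^2$. The first bound gives (b). The second gives $\|(I-Q)e_a\|\le\beta$.

For (c), put $g'=Qg$. Then $\|g'\|\le\|g\|$ and $\|g'\|_\infty\le\|g\|_\infty+\beta\|g\|$. Let $\mu$ be the maximum of $\min(\|g'(a)\|,\|g'(b)\|)$ over distinct $a,b$ in a common fibre of $\pi_{uv}$, with $\mu=0$ if there is no such pair. Then $\|\Pi g'\|_\infty\le\|g'\|_\infty+D\mu$, and
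$$\mathbb E_{u|v}\,\mu^4\le\frac1N\sum_{a\ne b}\|g'(a)\|^2\|g'(b)\|^2\le\frac{\|g\|^4}N .$$
Thus $\mathbb E_{u|v}\,\mu\le N^{-1/4}\|g\|$, which proves (c). ∎

For families $f=(f_w)$ and $g=(g_w)$ with $f_w,g_w\in H^{A_w}$, define
$$(\mathcal Lf)_u=\mathbb E_{v|u}L_{uv}f_v,\qquad\langle f,g\rangle_U=\mathbb E_u\langle f_u,g_u\rangle,\qquad\|f\|_V^2=\mathbb E_v\|f_v\|^2 .$$
By Jensen's inequality and Lemma 8(a),
$$\|\mathcal Lf\|_U\le\|f\|_V.\tag{4}$$

Given $\tau\in(0,1)$, split $f=f^{\rm lo}+f^{\rm hi}$. The part $f^{\rm hi}$ keeps the coordinates of norm greater than $\tau$ at vertices of $U$, and those of norm greater than $\tau^2$ at vertices of $V$.

**Lemma 9.** Suppose that the formula is unsatisfiable and that $\|f_w\|\le B$ for all $w$, where $B\ge1$. Put $k=B^2/\tau^4$. Then
$$\|\mathcal Lf^{\rm hi}\|_U\le kB\big(\beta+\sqrt{k\zeta}\big),\tag{5}$$
$$|\langle f^{\rm hi},\mathcal Lf^{\rm lo}\rangle_U|\le B^2\tau+\frac{B^3}\tau\big(\beta+DN^{-1/4}\big).\tag{6}$$

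*Proof.* The support $J_v$ of $f_v^{\rm hi}$ has at most $k$ elements, so $\|f_v^{\rm hi}\|_1\le kB$. Put $g_u=\mathbb E_{v|u}\Pi_{uv}f_v^{\rm hi}$. By Jensen's inequality, the triangle inequality and Lemma 8(b),
$$\|\mathcal Lf^{\rm hi}-g\|_U\le kB\beta .$$

Let $p_u=\max_{c\in A_u}\mathbb P_{v|u}(c\in\pi_{uv}(J_v))$. Label $u$ by a maximizing $c$, and label $v$ by a uniform element of $J_v$ (arbitrarily if $J_v$ is empty). This satisfies a random edge with probability at least $\mathbb E_up_u/k$. Hence $\mathbb E_up_u\le k\zeta$. Since
$$\|g_u\|^2\le\|g_u\|_1\|g_u\|_\infty\le(kB)^2p_u,$$
we obtain (5).

For (6), multiply the bound $\|f_u^{\rm hi}\|_1\le B^2/\tau$ by the bound $\mathbb E_u\|(\mathcal Lf^{\rm lo})_u\|_\infty\le\tau^2+(\beta+DN^{-1/4})B$ from Lemma 8(c). ∎

## 6. The reduction

### 6.1 The matrix

We use an alphabet $\Sigma$ of constant size $q$, a kernel $K$ and a constant $\lambda$, in one of two versions.

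* *Partition version:* $q\ge2$ is arbitrary, $K(s,s')=\mathbf 1\{s=s'\}$, and $\lambda=1-1/q$.
* *Sign version:* $\Sigma=\{\pm1\}$, $K(s,s')=ss'$, and $\lambda=1$.

The rows and columns of $R$ are indexed by the pairs $(w,x)$ with $w\in U\cup V$ and $x\in\Sigma^{A_w}$. Their number $d$ is polynomial in the size of the formula. Set
$$R_{(w,x),(w',y)}=\sum_{a,b}P_{ww'}(a,b)\,K(x_a,y_b).$$
If the formula is satisfiable, this entry equals $\mathbb E\,K(x_{\ell(w)},y_{\ell(w')})$. Hence $R\in\Theta_d$ in the partition version, and $R\in\mathrm{Cut}_d$ in the sign version.

Let $P$ be the block matrix $(P_{ww'})$ and let $n_v=|A_v|$. For a satisfiable formula we also have $R\in\mathcal P_d$, $P\succeq0$, and, on every edge,
$$P_{vv}=I/n_v,\qquad P_{uv}=\Pi_{uv}/n_v,\qquad P_{uu}=\Pi_{uv}\Pi_{uv}^\top/n_v.\tag{7}$$
The reduction checks these conditions in polynomial time. If one fails, the formula is unsatisfiable, and the reduction outputs the default instance of Section 3. Otherwise it outputs $R$. From now on we assume that the conditions hold.

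### 6.2 Two linear tests

For a symmetric $d\times d$ matrix $S$, define
$$C^S_{ww'}(a,b)=\mathbb E_{x,y}\big[S_{(w,x),(w',y)}\,(q\mathbf 1\{x_a=y_b\}-1)\big],$$
where $x$ and $y$ are independent and uniform. The factor $q\mathbf 1\{x_a=y_b\}-1$ averages to zero over $x_a$ alone and over $y_b$ alone. It follows that
$$C^R=\lambda P.\tag{8}$$

Suppose that $S$ is the Gram matrix of vectors $Y_{w,x}$. Define functions on $\Sigma$, equipped with the uniform measure, by
$$\widehat Y_w(a)(s)=\mathbb E_x[Y_{w,x}\mid x_a=s]-\mathbb E_xY_{w,x}.\tag{9}$$
Expanding the inner product shows that $C^S$ is the Gram matrix of the $\widehat Y_w(a)$.

Define two linear functionals of $S$:
$$\alpha(S)=\mathbb E_{u,v}\operatorname{tr}\big(L_{uv}^\top C^S_{uv}\big),\qquad\psi(S)=\mathbb E_u\mathbb E_{v,v'|u}\operatorname{tr}\big(L_{uv}C^S_{vv'}L_{uv'}^\top\big).$$
Here $v$ and $v'$ are conditionally independent given $u$. If $C^S$ is the Gram matrix of a family $f$, then
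$$\alpha(S)=\langle f,\mathcal Lf\rangle_U,\qquad\psi(S)=\|\mathcal Lf\|_U^2.\tag{10}$$
In particular, $\psi(S)\ge0$ when $S\succeq0$. In absolute value, the entries of $C^S$ are at most $2\|S\|_{\max}$ and those of $L_{uv}$ are at most $\sqrt{n_0}$. Therefore
$$|\alpha(S)|,\ |\psi(S)|\le K_0\|S\|_{\max},\qquad K_0=2n_0^4 .\tag{11}$$

**Lemma 10.** We have $\psi(R)\ge\lambda(1-\beta)^2$. In the sign version, if $S$ satisfies (2) with $0\le\theta\le1$, then
$$\alpha(S)\ge1-\theta-2\beta-K_0c .$$

*Proof.* Write $P$ as the Gram matrix of vectors $p_w(a)$. By (7), on every edge,
$$\|p_u\|=1,\qquad\|p_u-\Pi_{uv}p_v\|^2=1-2+1=0,\qquad\|(\Pi_{uv}-L_{uv})p_v\|^2=\frac{\|\Pi_{uv}-L_{uv}\|_{\rm HS}^2}{n_v},$$
where HS denotes the Hilbert–Schmidt norm. By Lemma 8(b), the last quantity has mean at most $\beta^2$. Hence $\|p-\mathcal Lp\|_U\le\beta$, and the first claim follows from (8) and (10).

For the second claim, $S$ is within $\|\cdot\|_{\max}$-distance $c$ of a symmetric matrix satisfying (2) with $c=0$. By (11), we may therefore assume $c=0$. For a random edge $(u,v)$ and independent uniform sign vectors $x,y$, put
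$$\xi=\frac{x^\top\Pi_{uv}y}{\sqrt{n_v}},\qquad\xi'=\frac{x^\top(\Pi_{uv}-L_{uv})y}{\sqrt{n_v}},\qquad s=\sqrt{n_v}\,S_{(u,x),(v,y)} .$$
Then $\mathbb E\xi^2=1$, $\mathbb E\xi'^2\le\beta^2$ and $\alpha(S)=\mathbb E[s(\xi-\xi')]$.

By (7), $\sqrt{n_v}\,R_{(u,x),(v,y)}=\xi$, so (2) says that $|s-\xi|\le\theta|\xi|$. Thus $s\xi\ge(1-\theta)\xi^2$ and $|s|\le2|\xi|$. Cauchy–Schwarz now gives $\alpha(S)\ge1-\theta-2\beta$. ∎

**Lemma 11.** Fix $F$, $q$ and $\eta\in(0,1)$. There is $\zeta>0$ such that the following holds for all sufficiently large $N$. If the formula is unsatisfiable, then
$$\alpha(S),\ \psi(S)\le\gamma+9\eta\qquad\text{for all }S\in\mathcal S_d(F).$$

*Proof.* Choose the parameters in this order.

1. Choose $B\ge1$ so that clipping an $F$-variable to $[-B,B]$ changes it by at most $\eta$ in $L^2$.
2. Choose $0<\tau\le\eta/B^2$ with the following property. Every finite sum of independent centred variables, each bounded by $\sqrt q\,\tau$ and with total variance $\sigma^2\le B^2$, is within $\eta$ of $N(0,\sigma^2)$ in $W_2$.
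3. Choose $\zeta$, which fixes $D$, and then take $N$ large, so that the right side of (5) is at most $\eta$ and the right side of (6) is at most $2\eta$.

The second choice is possible. Otherwise there would be counterexamples with $\tau\to0$ and $\sigma^2\to\sigma_0^2$. They converge weakly to $N(0,\sigma_0^2)$, by Lindeberg's theorem if $\sigma_0>0$ and trivially otherwise. Their second moments converge too, so they converge in $W_2$, a contradiction.

Let $X=(X_{w,x}(\omega))$ attain $S$, and let $X'$ be its clipped version. For each $\omega$, let $f=\widehat{X'(\omega)}$ be given by (9), so that $f_w(a)\in H=L^2(\Sigma)$.

The function $x\mapsto f_w(a)(x_a)$ is the orthogonal projection of $x\mapsto X'_{w,x}(\omega)$ onto the centred functions of $x_a$. These subspaces are mutually orthogonal as $a$ varies. Bessel's inequality, applied also to $X$ and $X-X'$, gives
$$\|f_w\|\le B,\qquad\mathbb E_\omega\|f_w\|^2\le1,\qquad\mathbb E_\omega\|\widehat X_w\|^2\le1,\qquad\mathbb E_\omega\|\widehat X_w-f_w\|^2\le\eta^2 .$$
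By (4) and (10),
$$\alpha(S)\le\mathbb E_\omega\langle f,\mathcal Lf\rangle_U+2\eta,\qquad\psi(S)\le\mathbb E_\omega\|\mathcal Lf\|_U^2+2\eta.\tag{12}$$

We first bound the low part. Fix $w$, take $x$ uniform and independent of $\omega$, and put
$$\Lambda=\sum_af_w^{\rm lo}(a)(x_a),\qquad\sigma(\omega)=\|f_w^{\rm lo}\|.$$
Given $\omega$, the summands are independent, centred and bounded by $\sqrt q\,\tau$. Also $X_{w,x}\sim F$. So Lemma 5 applies with $e=\eta$.

By orthogonality, $\mathbb E[X'_{w,x}\Lambda]=\mathbb E\Lambda^2=\mathbb E\sigma^2\le1$. Hence $2\,\mathbb E[X_{w,x}\Lambda]-\mathbb E\Lambda^2\ge\mathbb E\sigma^2-2\eta$, and Lemma 5 gives
$$\mathbb E_\omega\|f_w^{\rm lo}\|^2\le\gamma+4\eta\qquad\text{for every }w.\tag{13}$$

Now decompose
$$\langle f,\mathcal Lf\rangle_U=\langle f^{\rm lo},\mathcal Lf^{\rm lo}\rangle_U+\langle f^{\rm hi},\mathcal Lf^{\rm lo}\rangle_U+\langle f,\mathcal Lf^{\rm hi}\rangle_U .$$
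The first term has expectation at most $\gamma+4\eta$, by (4), (13) and Cauchy–Schwarz. By Lemma 9, applied for each $\omega$, the other two have expectations at most $2\eta$ and $\eta$. In the same way,
$$\mathbb E_\omega\|\mathcal Lf\|_U^2\le\mathbb E_\omega\big(\|f^{\rm lo}\|_V+\eta\big)^2\le\gamma+7\eta .$$
Together with (12), these bounds prove the lemma. ∎

### 6.3 Proof of Theorems 1, 2(b) and 2(c)

Satisfiable formulas were handled in Section 6.1. Let the formula be unsatisfiable and let $S\in\mathcal S_d(F)$. We always take $c$ small enough for the default instance as well.

First use the partition version with $q\ge2/\eta$. Take $\zeta$ and $N$ from Lemma 11, with $N$ so large that $\beta\le\eta/4$. Then
$$\psi(R)\ge1-\eta,\qquad\psi(S)\le\gamma+9\eta .$$

If $S\succeq(\gamma+\varepsilon)R$, positivity of $\psi$ gives $(\gamma+\varepsilon)(1-\eta)\le\gamma+9\eta$. This is false for small $\eta$, which proves Theorem 2(b).

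If $F$ is not a Gaussian scale mixture, then $\delta>0$. Take $\eta=\delta/20$. Then $\psi(R-S)\ge\delta/2$, so (11) gives $\|R-S\|_{\max}\ge\delta/(2K_0)$. This constant depends only on $F$, which completes the proof of Theorem 1.

For Theorem 2(c), use the sign version with $\eta=(\delta-\theta)/20$, $\beta\le\eta$ and $c\le\eta/K_0$. If (2) held, Lemmas 10 and 11 would give $1-\theta-3\eta\le\gamma+9\eta$. This says that $\delta-\theta\le12\eta$, which is false. ∎

## 7. Remaining proofs

**Proof of Theorem 3(c).** Suppose that such a sampler exists. Let $R$ and $c$ come from Theorem 2(c). Run the sampler $M$ times on $R$, stopping each run at its time bound and replacing invalid outputs by 0.

Let $r_i(k)\in\{1,\dots,M\}$ be the rank of sample $k$ in coordinate $i$, with ties broken arbitrarily. Take a uniform index $J\in\{1,\dots,M\}$ and independent uniform variables $W_i$ on $[0,1]$. The vector $\big((r_i(J)-W_i)/M\big)_i$ has exactly uniform marginals. Its correlation matrix $\widehat S$ is therefore always a Spearman matrix, and it can be computed exactly. Accept if $\widehat S$ satisfies (2).

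Inputs of the second type are never accepted. If $R\in\mathrm{Cut}_d$, then $R$ is a Spearman matrix, so the sampler's copula has a Spearman matrix $S$ within relative error $\theta$ of $R$. Take the precision to be a small multiple of $c$, and take $M$ to be a large multiple of $c^{-2}\log(2d)$.

By the Dvoretzky–Kiefer–Wolfowitz inequality, the normalized ranks are uniformly close to the sample values. By Hoeffding's inequality, the empirical second moments are close to their means. A union bound over coordinates and pairs gives $\|\widehat S-S\|_{\max}\le c$ with probability at least $2/3$, and then we accept. Hence NP = RP. ∎

**Proof of Corollary 4(a).** Theorem 1 applies to any family of sets lying between $\Theta_d$ and the closure of $\mathcal S_d(F)$, for a fixed $F$ that is not a Gaussian scale mixture. This immediately covers all the listed sets except the set $\mathcal T_d$ of tail-dependence matrices.

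The inclusion $\Theta_d\subseteq\mathcal T_d$ is in [KLW, Appendix A.1]. A member of $\mathcal T_d$ has entries $\lim_{t\downarrow0}\mathbb P(W_i\le t,W_j\le t)/t$ for a vector $W$ with uniform marginals on $[0,1]$. Take a Poisson$(1/t)$ number of independent copies of $W$, and let $X_i$ count the copies whose $i$th coordinate is at most $t$. Then $X_i\sim\text{Poisson}(1)$ and
$$\operatorname{Cov}(X_i,X_j)=\mathbb P(W_i\le t,W_j\le t)/t .$$
So $\mathcal T_d$ lies in the closure of $\mathcal S_d(F)$, where $F$ is the centred Poisson(1) law. This law is not symmetric, so it is not a Gaussian scale mixture. ∎

**Proof of Corollary 4(b).** Take $R$ and $c<1$ from Theorem 1, with $F$ uniform on $\{\pm1\}$. On $\{\pm1\}\times\{1,\dots,d\}$ define
$$\rho\big((s,i),(s',j)\big)=\tfrac12(1-ss'R_{ij}).$$
If $R=\mathbb E\,\xi\xi^\top$ for a random sign vector $\xi$, then $(s,i)\mapsto s\xi_i/2$ is an isometry into a finite-dimensional $L^1$ space. So if $\rho$ violates the triangle inequality, then $R\notin\mathrm{Cut}_d$, and we output a fixed metric that does not embed isometrically in $\ell_1$. The graph metric of $K_{2,3}$, which has distortion $4/3$, will do. Otherwise we output $\rho$, identifying points at distance zero.

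Suppose that $\rho\le\Delta\le(1+e)\rho$ for an $\ell_1$-pseudometric $\Delta$. Write $\Delta$ as a nonnegative combination of cut pseudometrics. Put $o^\pm=(\pm1,1)$. Every point $p$ satisfies $\rho(o^+,p)+\rho(p,o^-)=1=\rho(o^+,o^-)$, so
$$\Delta(o^+,p)+\Delta(p,o^-)-\Delta(o^+,o^-)\le e .$$
The left side is twice the weight of the cuts that separate $p$ from both $o^+$ and $o^-$. Hence deleting all cuts that do not separate $o^+$ from $o^-$ changes each distance by at most $e$.

The remaining cuts have total weight in $[1,1+e]$. After normalization, they form a random cut that separates any $p,p'$ with probability within $2e$ of $\rho(p,p')$. Recording the sides of the points $(+1,i)$ as signs gives $S\in\mathrm{Cut}_d$ with $\|S-R\|_{\max}\le4e$. For inputs of the second type, this is impossible when $e=c/4$. ∎
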